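# Computing the Modiclus of Assignment Games in Strongly Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a strongly polynomial algorithm for the modiclus, or modified nucleolus, of an assignment game. We also show that the problem is NP-hard for matching games on general graphs, even with unit weights and a nonempty core.

## 1 Introduction

Picture a market with one seller and two buyers, in which a sale creates one unit of value. The core and the nucleolus give everything to the seller. Yet the buyers could prevent any sale by acting together, and one may want a division that reflects this power.

Such markets are *matching games*. The players are the $n\ge2$ nodes $N$ of a graph $G=(N,E)$ with weights $w:E\to\mathbb Q_{\ge0}$. The value $v(S)$ of a coalition $S$ is the maximum weight of a matching in $G[S]$. When $G$ is bipartite, this is an *assignment game* [14].

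An *allocation* is a vector $x\in\mathbb R^N$ with $x(N)=v(N)$, where $x(S)=\sum_{i\in S}x_i$. The *excess* $e(S,x)=v(S)-x(S)$ measures the dissatisfaction of $S$. The *core* consists of the allocations with no positive excess. The *envy* of $S$ towards $T$ is
$$b_{S,T}(x)=e(S,x)-e(T,x).$$
An allocation with the smallest maximum envy solves the linear program
$$\min\{\varepsilon:\ b_{S,T}(x)\le\varepsilon\ \text{ for all }S,T\subseteq N,\quad x(N)=v(N)\}.$$

We can go on to minimize the second largest envy, then the third, and so on. Let $\theta(x)$ list all $4^n$ envies in non-increasing order. Sudhölter [16, 17] showed that in every cooperative game exactly one allocation lexicographically minimizes $\theta$. It is called the *modiclus*, and we denote it by $\psi$. Appendix A computes it for the market above.

**Theorem 1.** *The modiclus of an assignment game can be computed in strongly polynomial time.*

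The result does not extend to general graphs unless P = NP.

**Theorem 2.** *Consider matching games with unit weights on connected graphs that have a perfect matching. For these games it is NP-hard to decide whether the modiclus lies in the core. It is also NP-hard to compute the modiclus with error less than $1/(8n)$ in every coordinate.*

The modiclus was introduced in 1996, and Raghavan and Sudhölter [11] studied it on assignment games in 2005. To our knowledge, its complexity has remained open for both assignment games and matching games. By contrast, the nucleolus can be computed in polynomial time for both classes [15, 6, 7].

The additional difficulty is that envy involves the *smallest* excess as well as the largest. The largest excess is a matching problem, while on general graphs the smallest excess encodes maximum independent set. In bipartite graphs, a change of variables makes the excess satisfy an exchange inequality, which also implies submodularity. We use the exchange inequality for the largest excess and submodularity for the smallest. Both arguments continue to work after we discard the pairs of coalitions whose envy has been fixed in earlier rounds of the lexicographic optimization.

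### 1.1 Related Work

The modiclus coincides with the prenucleolus on constant-sum games and on convex games [17]. On weighted majority games it gives a weighted representation [16], and in markets it models the formation of cartels [12]. The closest result to ours is that the modiclus of an assignment game lies in the core whenever the core is stable [11].

The modiclus can be read off from the prenucleolus of an auxiliary game on $2n$ players, the *dual cover* [17]. The dual cover is in general not a matching game, so the algorithms of [15, 6, 7] do not apply to it.

Our proof adapts several known techniques.

- Könemann, Pashkovich and Toth [7] replace exponentially many excess constraints by small deviations from tight coalitions. Lemma 4 is a version of this technique, derived from an exchange inequality.
- Könemann and Toth [8] detect unfixed coalitions through congruency constraints. Ebert and Ellerbrock [1] use constraints of the form $a(S)\ne0$. We use the latter approach for pairs of coalitions.
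- Lemma 5 is a special case of a theorem of Goemans and Ramakrishnan [4]. We include a proof, following their uncrossing method.
- The exchange property of assignment games goes back to Shapley [13] and is standard in discrete convex analysis [10].

### 1.2 Two-Sided Games

Write $\triangle$ for symmetric difference. A function $g:2^N\to\mathbb R$ is *M$^\natural$-concave* if, for all $X,Y\subseteq N$ and $i\in X\setminus Y$,
$$g(X)+g(Y)\le g(X\triangle D)+g(Y\triangle D)\tag{1}$$
holds for $D=\{i\}$ or for some $D=\{i,j\}$ with $j\in Y\setminus X$. This is equivalent to the gross substitutes condition [3].

Adding an affine function of $X$ preserves (1). Moreover, taking $X=Y\cup\{i,k\}$ with distinct $i,k\notin Y$ gives
$$g(Y\cup\{i,k\})+g(Y)\le g(Y\cup\{k\})+g(Y\cup\{i\}).$$
Thus every M$^\natural$-concave function is submodular.

We call a game $(N,v)$ *two-sided* with sides $P$ and $Q=N\setminus P$ if $X\mapsto v(X\triangle Q)$ is M$^\natural$-concave. Assignment games are two-sided, as Lemma 2 will show. We first prove the following more general result.

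**Theorem 3.** *Let $(N,v)$ be a two-sided game, given by its sides and a value oracle, whose values are integers of absolute value at most $W$, where $W\ge 2$. Its modiclus can be computed in time polynomial in $n$ and $\log W$.*

### 1.3 Maschler's Scheme

We apply the scheme of Maschler, Peleg and Shapley [9] to pairs $\pi=(S,T)$. It produces affine spaces $A_0\supset A_1\supset\cdots$, starting from the space $A_0$ of all allocations. Let $L_j$ be the linear space parallel to $A_j$.

A pair $(S,T)$ is *free in round $j$* if $d(S)\ne d(T)$ for some $d\in L_{j-1}$. Equivalently, $b_{S,T}$ is not constant on $A_{j-1}$. As long as $A_{j-1}$ is not a single point, round $j$ solves
$$\min\{\varepsilon:\ b_\pi(x)\le\varepsilon\ \text{ for all }\pi\text{ free in round }j,\quad x\in A_{j-1}\}.\tag{$P_j$}$$

Some pair $(\{i\},\varnothing)$ is free. The reverse of a free pair is also free and has the opposite envy. Hence $(P_j)$ has a finite optimum $\varepsilon_j\ge0$.

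An optimal dual solution gives a nonempty set $\mathcal U_j$ of free pairs and positive multipliers $\lambda^j_\pi$ such that
$$\sum_{\pi\in\mathcal U_j}\lambda^j_\pi=1,\qquad \sum_{\pi\in\mathcal U_j}\lambda^j_\pi b_\pi(x)=\varepsilon_j\quad\text{for all }x\in A_{j-1}.\tag{2}$$
We set
$$A_j=\{x\in A_{j-1}:\ b_\pi(x)=\varepsilon_j\text{ for all }\pi\in\mathcal U_j\}.$$

**Lemma 1.** *In every round, $(\psi,\varepsilon_j)$ is optimal for $(P_j)$ and $\psi\in A_j$. After $r\le n-1$ rounds, $A_r=\{\psi\}$.*

*Proof.* Suppose $\psi\in A_{j-1}$. Pairs that are not free have the same envy at every point of $A_{j-1}$. If some $x\in A_{j-1}$ had a smaller maximum envy over free pairs than $\psi$, then $\theta(x)$ would be lexicographically smaller than $\theta(\psi)$. So $(\psi,\varepsilon_j)$ is optimal, and (2) gives $\psi\in A_j$. Each round lowers the dimension, because the pairs in $\mathcal U_j$ are free. ∎

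Section 2 solves the separation problem for $(P_j)$. Section 3 proves Theorems 3 and 1, and Section 4 proves Theorem 2.

## 2 Coalitions of Extreme Excess

### 2.1 Exchange in Assignment Games

**Lemma 2.** *An assignment game with color classes $P,Q$ is two-sided with sides $P,Q$.*

*Proof.* Fix $X,Y$ and $i\in X\setminus Y$. Exactly one of the coalitions $X\triangle Q$ and $Y\triangle Q$ contains $i$. Call it $A$, and call the other one $B$. Checking the cases $i\in P$ and $i\in Q$ shows that $Y\setminus X$ consists of

- the nodes of $A\setminus B$ on the side opposite to $i$, and
- the nodes of $B\setminus A$ on the same side as $i$.

We need a set $D$ of the form allowed in (1) with
$$v(A)+v(B)\le v(A\triangle D)+v(B\triangle D).$$

Let $M_A,M_B$ be optimal matchings for $A,B$. If $M_A$ exposes $i$, take $D=\{i\}$. Otherwise $M_A\triangle M_B$ has a component that is a path from $i$ to a node $j$. Exchange the edges of the two matchings along this path. Their total weight is unchanged, and the sets of covered nodes change only at $i$ and $j$.

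If $j\in A\cap B$, the new matchings lie in $A\setminus\{i\}$ and $B\cup\{i\}$, so we take $D=\{i\}$. Otherwise they lie in $A\triangle\{i,j\}$ and $B\triangle\{i,j\}$, and it remains to check that $j\in Y\setminus X$.

If the last edge of the path is in $M_A$, then the path has odd length. So $j\in A\setminus B$ lies on the side opposite to $i$. If the last edge is in $M_B$, then the path has even length. So $j\in B\setminus A$ lies on the same side as $i$. In both cases $j\in Y\setminus X$. ∎

### 2.2 Largest Excess

**Lemma 3.** *An M$^\natural$-concave function $g$ can be maximized with $O(n^2)$ evaluations.*

*Proof.* Identify $N$ with $\{1,\dots,n\}$. Suppose $X$ maximizes $g$ over the subsets of $\{1,\dots,k-1\}$. Let $Y$ be a best subset of $\{1,\dots,k\}$ containing $k$. Apply (1) to $Y$, $X$ and $k$.

The set $Y\triangle D$ avoids $k$, so $g(Y\triangle D)\le g(X)$. Therefore $g(X\triangle D)\ge g(Y)$. Thus a maximizer over the subsets of $\{1,\dots,k\}$ is found among $X$, $X\cup\{k\}$, and the sets $(X\cup\{k\})\setminus\{j\}$ with $j\in X$. ∎

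**Lemma 4.** *Let $X_0$ maximize an M$^\natural$-concave function $g$, and let $a\in\mathbb Q^N$ be nonzero. The maximum of $g$ over $\{Y:a(Y)\ne a(X_0)\}$ is attained by a set $Y$ with $|Y\triangle X_0|\le2$.*

*Proof.* Choose an optimal $Y$ closest to $X_0$, and suppose $|Y\triangle X_0|\ge3$. Applying (1) to $Y$ and $X_0$ in one of the two orders gives a set $D\subseteq Y\triangle X_0$ of size one or two with
$$g(Y)+g(X_0)\le g(Y\triangle D)+g(X_0\triangle D).$$
Each term on the right is at most $g(X_0)$, so each is at least $g(Y)$. Also,
$$a(Y\triangle D)+a(X_0\triangle D)=a(Y)+a(X_0)\ne2a(X_0).$$
Hence at least one of the two new sets has $a$-value different from $a(X_0)$. Both are closer to $X_0$ than $Y$ is, a contradiction. ∎

### 2.3 Smallest Excess

Let $g$ be submodular. For distinct $s,t\in N$, let $X_{st}$ be the unique inclusion-wise minimal minimizer of $g$ over $\{X:s\in X,\ t\notin X\}$. It can be computed in polynomial time by submodular function minimization [5].

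**Lemma 5** (Goemans and Ramakrishnan [4]). *Let $a\in\mathbb Q^N$ be nonzero and let $c\in\mathbb Q$. The minimum of $g$ over $\{X:a(X)\ne c\}$ is attained at $\varnothing$, at $N$, or at some $X_{st}$.*

*Proof.* Let $X^*$ be an inclusion-wise minimal optimal set, and assume $X^*\notin\{\varnothing,N\}$. Call a set $Y$

- *inner* if $Y\subsetneq X^*$ and $g(Y)\le g(X^*)$;
- *outer* if $Y\supseteq X^*$ and $g(Y)<g(X^*)$.

By the choice of $X^*$, every inner or outer set has $a$-value $c$.

We first find $s\in X^*$ that lies in no inner set. Let $Y$ be a maximal inner set and $Z$ any inner set. If $Z\not\subseteq Y$, then $Y\cup Z$ is not inner, so $g(Y\cup Z)\ge g(X^*)$. Submodularity then shows that $Y\cap Z$ is inner. This conclusion also holds if $Z\subseteq Y$.

Consequently, every intersection of one or more maximal inner sets has $a$-value $c$. If these sets covered $X^*$, inclusion–exclusion would give $a(X^*)=c$. So the required $s$ exists.

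Next we find $t\notin X^*$ that lies in every outer set. If there are no outer sets, any $t\notin X^*$ will do. Otherwise let $Y$ be a minimal outer set and $Z$ any outer set. If $Y\not\subseteq Z$, then $Y\cap Z$ contains $X^*$ and is not outer, so $g(Y\cap Z)\ge g(X^*)$. Submodularity then shows that $Y\cup Z$ is outer. This conclusion also holds if $Y\subseteq Z$.

Consequently, every union of one or more minimal outer sets has $a$-value $c$. By inclusion–exclusion, so does their common intersection. That intersection is therefore strictly larger than $X^*$, and it contains the required $t$.

Finally, take any $Y$ with $s\in Y$ and $t\notin Y$. The set $Y\cup X^*$ is not outer, so
$$g(Y)\ge g(Y\cap X^*)+g(Y\cup X^*)-g(X^*)\ge g(Y\cap X^*).$$
The set $Y\cap X^*$ is not inner, so it either equals $X^*$ or has a strictly larger value of $g$. Hence $X^*=X_{st}$. ∎

### 2.4 Largest Envy of a Free Pair

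**Lemma 6.** *Given a two-sided game, $x\in\mathbb Q^N$ and a nonzero $d\in\mathbb Q^N$, we can find in polynomial time a pair maximizing $b_{S,T}(x)$ subject to $d(S)\ne d(T)$.*

*Proof.* The function $g(X)=e(X\triangle Q,x)$ differs from $v(X\triangle Q)$ by an affine function. It is therefore M$^\natural$-concave and submodular. Define $a_i=d_i$ for $i\in P$ and $a_i=-d_i$ for $i\in Q$. Then $d(X\triangle Q)=d(Q)+a(X)$. Our task becomes maximizing $g(X)-g(Y)$ subject to $a(X)\ne a(Y)$.

Compute a maximizer $X_0$ of $g$ by Lemma 3, and a minimizer $Y_0$ by submodular function minimization. If $a(X_0)\ne a(Y_0)$, this pair is optimal.

Otherwise let $c$ be their common $a$-value. Using Lemmas 4 and 5, compute a maximizer $X_1$ and a minimizer $Y_1$ of $g$ among the sets with $a$-value different from $c$. Both $(X_1,Y_0)$ and $(X_0,Y_1)$ are feasible.

Every feasible pair $(X,Y)$ has $a(X)\ne c$ or $a(Y)\ne c$. In the first case $(X_1,Y_0)$ is at least as good, and in the second case $(X_0,Y_1)$ is. We return the better of these two pairs. ∎

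## 3 Computing the Modiclus

We use two published results.

**Optimization from separation** [5, Theorem 6.4.9 and Lemma 6.5.15]. Suppose a polyhedron is defined by inequalities with a known polynomial bound on their encoding length, and has a polynomial-time strong separation oracle. If a rational linear objective has a finite optimum over it, then an optimal solution can be found in polynomial time. So can an optimal dual solution supported on inequalities returned by the oracle.

**Weight reduction** [2]. Given $w\in\mathbb Q^m$ and a positive integer $K$, one can compute $\bar w\in\mathbb Z^m$ such that $\log\|\bar w\|_\infty$ is polynomially bounded in $m$ and $\log K$, and
$$\operatorname{sign}(c\cdot\bar w)=\operatorname{sign}(c\cdot w)\quad\text{for all }c\in\mathbb Z^m\text{ with }\|c\|_1\le K.$$
The algorithm is strongly polynomial when $\log K$ is polynomially bounded in the number of input entries.

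*Proof of Theorem 3.* We run the scheme of Section 1.3. To bound the encoding lengths over all rounds, consider the following system in the variables $x,\eta_1,\dots,\eta_j$:
$$x(N)=v(N),\qquad b_\pi(x)=\eta_i\quad\text{for all }\pi\in\mathcal U_i,\ i\le j.\tag{$\Sigma_j$}$$
It is consistent by Lemma 1.

Every solution has $\eta_i=\varepsilon_i$ for all $i$. Indeed, if this holds for all indices below $i$, then $x\in A_{i-1}$, and (2) gives $\eta_i=\varepsilon_i$. The system has at most $2n$ variables, coefficients in $\{0,\pm1\}$, and integer right-hand sides of absolute value at most $2W$. By Cramer's rule, every $\varepsilon_i$ has encoding length $O(n\log n+\log W)$. Thus the constraints of all the programs $(P_j)$ obey one polynomial bound on their encoding length.

To separate a point $(x,\varepsilon)$ for $(P_j)$, first check the equations defining $A_{j-1}$. Then apply Lemma 6 to each vector $d$ in a basis of $L_{j-1}$. A pair is free exactly when $d(S)\ne d(T)$ for some basis vector. So this finds a free pair of largest envy, which we compare with $\varepsilon$.

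Optimization from separation now yields $\varepsilon_j$ and a set $\mathcal U_j$ satisfying (2) in polynomial time. By Lemma 1, at most $n-1$ rounds determine $\psi$. ∎

To remove the dependence on the size of the weights, we show that the sets $\mathcal U_j$ found for one game can certify the modiclus of another. The spaces $L_j$, and hence the free pairs, depend only on these sets.

**Lemma 7.** *Let $\mathcal U_1,\dots,\mathcal U_r$ come from a complete run of the scheme on some game with player set $N$. Let $v'$ be another game on $N$, with envies $b'_\pi$. Suppose an allocation $z$ of $v'$ and numbers $\eta_1,\dots,\eta_r$ satisfy, for every $j$,*
$$b'_\pi(z)=\eta_j\quad\text{for }\pi\in\mathcal U_j,\qquad b'_\pi(z)\le\eta_j\quad\text{for }\pi\text{ free in round }j.\tag{3}$$
*Then $z$ is the modiclus $\psi'$ of $v'$.*

*Proof.* We show by induction that $\psi'-z\in L_j$. This holds for $j=0$. Assume it for $j-1$. Pairs that are not free in round $j$ have equal envies at $\psi'$ and $z$. The lexicographic minimality of $\psi'$ therefore gives $b'_\pi(\psi')\le\eta_j$ for all free pairs.

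The functions $b'_\pi$ and $b_\pi$ differ by constants. By (2), the function $\sum_\pi\lambda^j_\pi b'_\pi$ is thus constant along $L_{j-1}$, and its value at $\psi'$ is $\eta_j$. The multipliers are positive, so $b'_\pi(\psi')=\eta_j=b'_\pi(z)$ for every $\pi\in\mathcal U_j$. Hence $\psi'-z\in L_j$. Finally, $L_r=\{0\}$. ∎

*Proof of Theorem 1.* Apply weight reduction to $w$ with $K=n(n+2)(2n)!$. The resulting weights $\bar w$ are nonnegative integers whose encoding length is polynomial in $n$. By Lemma 2 and Theorem 3, we can run the scheme for $\bar w$ in time polynomial in $n$. Let $\mathcal U_1,\dots,\mathcal U_r$ be its output.

For each coalition $S$, let $M_S$ be an optimal matching in $G[S]$ for $\bar w$. The incidence vectors of two matchings differ by at most $n$ in $\ell_1$-norm. So $M_S$ is also optimal for $w$. For either $u=w$ or $u=\bar w$, the value of $S$ is therefore the same linear form $u(M_S)$.

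For $\bar w$, the system $(\Sigma_r)$ has a unique solution. Choose a nonsingular square subsystem, of order $q=n+r\le2n$ and determinant $\Delta$. Then $|\Delta|\le q!$. Let $(z(u),\eta(u))$ be its solution when the right-hand sides are evaluated at $u$.

Each right-hand side is an integer linear form in $u$ whose coefficient vector has $\ell_1$-norm at most $n$. By Cramer's rule, each coordinate of $\Delta\cdot(z(u),\eta(u))$ is an integer linear form of norm at most $n\,q!$.

Now consider the equation $z(u)(N)=u(M_N)$ and all conditions in (3). After multiplication by $|\Delta|$, each is a sign condition on an integer linear form in $u$ of norm at most
$$n\,q!+(n+1)n\,q!\le K.$$
By Lemma 1, they all hold for $\bar w$. They therefore hold for $w$, and Lemma 7 shows that $z(w)$ is the modiclus.

To compute $z(w)$, we need only the matchings $M_S$ that occur in the chosen subsystem and the inverse of its $\{0,\pm1\}$ coefficient matrix. These are computed on numbers of length polynomial in $n$. Evaluating the resulting linear forms at $w$ takes strongly polynomial time. ∎

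## 4 Hardness on General Graphs

*Proof of Theorem 2.* We reduce from Independent Set. Let $H$ be a graph on $h$ nodes, and let $2\le j\le h$. The question is whether its independence number $\alpha(H)$ is at least $j$.

Construct $G$ from four disjoint parts:

- two copies $H_1,H_2$ of $H$;
- an independent set $J$ of size $j$;
- a clique $C$ of size $2h+j+2$.

Join every two nodes in different parts, and give every edge weight one. The graph is connected and has $n=4h+2j+2$ nodes.

Every even node set containing at least $2h+j$ nodes of $C$ has a perfect matching: match its nodes outside $C$ into $C$, and pair up the rest. In particular, $v(N)=n/2$, and every edge meeting $C$ lies in a perfect matching.

The allocation $x^0=(\tfrac12,\dots,\tfrac12)$ is in the core. Conversely, any core allocation satisfies $x_p+x_q=1$ on every edge $pq$ of a perfect matching. Since $C$ contains a triangle and is adjacent to all other nodes, the core is exactly $\{x^0\}$.

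Write the largest envy as
$$\varphi(x)=\mu(x)+\max_T\bigl(x(T)-v(T)\bigr),\qquad \mu(x)=\max_S e(S,x)\ge0.$$
The modiclus minimizes $\varphi$. We distinguish two cases.

**Case 1: $\alpha:=\alpha(H)\ge j$.** Here $\alpha(G)=\alpha$. The nodes exposed by a maximum matching of $G[T]$ are independent, so $x^0(T)-v(T)\le\alpha/2$ for every $T$. Hence $\varphi(\psi)\le\varphi(x^0)\le\alpha/2$.

Let $I_1\subseteq H_1$ and $I_2\subseteq H_2$ be independent sets of size $\alpha$, and put $\delta=\alpha-\psi(I_1\cup I_2)$. Both $I_1\cup I_2$ and its complement have perfect matchings. Their excesses at $\psi$ are $\delta$ and $-\delta$, so $\mu(\psi)\ge|\delta|$.

One of $I_1,I_2$ receives at least $(\alpha-\delta)/2$ and has value zero. Therefore
$$\frac\alpha2\ge\varphi(\psi)\ge\mu(\psi)+\frac{\alpha-\delta}2\ge\frac\alpha2+\frac{\mu(\psi)}2.$$
Thus $\mu(\psi)=0$. The modiclus is in the core, and $\psi(J)=j/2$.

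**Case 2: $\alpha(H)<j$.** Put $\gamma=1/(4n)$ and $\beta=(n-j)\gamma/j$. Then $\beta\ge\gamma$ and $j\beta<1/4$. Let $x$ give $\tfrac12-\beta$ to each node of $J$ and $\tfrac12+\gamma$ to every other node. This is a nonnegative allocation.

An edge meeting $J$ has excess $\beta-\gamma$, and every other edge has negative excess. A matching has at most $j$ edges meeting $J$, so
$$\mu(x)\le j(\beta-\gamma).$$

Next fix $T$. Let $M$ be a maximum matching of $G[T]$, and let $U\subseteq T$ be the set of nodes it exposes. If $|U|\le j-1$, then
$$x(T)-v(T)\le\frac{|U|}2+n\gamma\le\frac j2-\frac14<\frac j2-j\beta.$$
Otherwise $U=J$, since $J$ is the only independent set of size at least $j$. In that case $M$ is empty, because any edge of $M$ could be replaced by two edges joining its ends to distinct nodes of $J$. So $T=J$ and $x(T)-v(T)=j/2-j\beta$.

These bounds give $\varphi(x)\le j/2-j\gamma$. Consequently,
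$$\psi(J)=b_{\varnothing,J}(\psi)\le\varphi(\psi)\le\frac j2-\frac{j}{4n}.$$
In particular, $\psi$ is not in the core.

The modiclus is therefore in the core exactly when $\alpha(H)\ge j$. The average payoff on $J$ differs by at least $1/(4n)$ between the two cases, so an approximation with error less than $1/(8n)$ also distinguishes them. ∎

**Open Questions.** Our algorithm uses the ellipsoid method and simultaneous Diophantine approximation. Is there a combinatorial algorithm for the modiclus of an assignment game, like the one for its nucleolus [15]? The graphs in Section 4 are dense and far from bipartite. The complexity remains open for planar graphs and for graphs that become bipartite after deleting a bounded number of nodes.

## Appendix A: An Assignment Game Whose Modiclus Is Not in the Core

Let seller $0$ be joined to buyers $1$ and $2$ by edges of weight one. The only core allocation, and hence the nucleolus, is $(1,0,0)$.

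For an allocation $x$, put $s=x_1+x_2$. The coalitions $\{0,1\}$ and $\{0,2\}$ have excesses $x_2$ and $x_1$. The coalitions $\{0\}$ and $\{1,2\}$ have excesses $s-1$ and $-s$. The largest envy is therefore at least
$$\frac s2+\max\{1-s,s\}\ge\frac34.$$
Equality requires $s=\tfrac12$ and $x_1=x_2$. At $(\tfrac12,\tfrac14,\tfrac14)$ the largest excess is $\tfrac14$ and the smallest is $-\tfrac12$, so the bound is attained. The modiclus is $(\tfrac12,\tfrac14,\tfrac14)$, which gives the two sides of the market equal shares.
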